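\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\law}{law}
\title[The critical friction exponent in a closed pipe]{Global classical solutions and gradient blow-up for the Euler equations with power-law friction in a closed pipe}
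\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the one-dimensional isentropic Euler equations between two walls, with friction proportional to $|u|^qu$, and determine for which $q>0$ friction can prevent the breaking of waves. The critical exponent is $q=1$, the exponent of the Darcy--Weisbach, Ch\'ezy and Manning laws. For $q\ge1$, under the usual condition excluding vacuum, every classical solution other than a state of rest has gradient blow-up in finite time, whatever its size. For $0<q<1$ and an open dense set of initial profiles, all sufficiently small amplitudes give global classical solutions. They decay exactly like $t^{-1/q}$, and the leading coefficient of their energy tends to an explicit universal value as the initial amplitude tends to zero. The proof uses a monotonicity property of cross-ratios, which also identifies the attractor of the one-dimensional granular friction equation for $0<q<1$.
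\end{abstract}
\maketitle

\section{Introduction}

The isentropic Euler equations in Lagrangian coordinates,
\[
 \partial_tv-\partial_xu=0,\qquad \partial_tu+\partial_xp(v)=0,
\]
describe a gas with specific volume $v$, velocity $u$ and pressure $p(v)$. Smooth periodic oscillations break in finite time, however small they are \cite{Lax}. A friction force that is linear in $u$ prevents this for small data \cite{Nishida}. The friction laws used for turbulent flow in pipes and channels are, however, superlinear. They lead to the problem
\begin{equation}\label{eq:euler}
\begin{gathered}
 \partial_tv-\partial_xu=0,\qquad
 \partial_tu+\partial_xp(v)=-\kappa(v)|u|^qu,\qquad 0\le x\le1,\\
 u(t,0)=u(t,1)=0,\qquad (v,u)|_{t=0}=(v_0,u_0).
\end{gathered}
\end{equation}
Here $q>0$, and $p,\kappa\in C^\infty(0,\infty)$ satisfy $p'<0$, $p''>0$ and $\kappa>0$. The Darcy--Weisbach law with a constant friction factor has $q=1$, as do the Ch\'ezy and Manning laws in the Saint-Venant equations; see \cite{BC} for models of this kind. The Blasius law has $q=3/4$, and the Hazen--Williams law has $q\approx0.85$.

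We call the data \emph{admissible} if $v_0,u_0\in C^1([0,1])$, $v_0>0$, the compatibility conditions $u_0=v_0'=0$ hold at both ends, and
\begin{equation}\label{eq:vacuum}
 |u_0(x)|<\min\Bigl\{\int_0^{v_0(x)}c(z)\,dz,\ \int_{v_0(x)}^\infty c(z)\,dz\Bigr\}
 \quad\text{for all }x,\qquad c=\sqrt{-p'}.
\end{equation}
This is the usual condition keeping the density away from $0$ and $\infty$. It is void for an isothermal gas. For $p=v^{-\gamma}$ with $\gamma>1$, it says that the Mach number is below $2/(\gamma-1)$. The mean $\bar v=\int_0^1v\,dx$ is conserved, and the energy decreases:
\begin{equation}\label{eq:energy}
 \cE(t)=\int_0^1\Bigl(\frac{u^2}2+\int_{\bar v}^v\bigl(p(\bar v)-p(z)\bigr)dz\Bigr)dx,
 \qquad
 \dot\cE=-\int_0^1\kappa(v)|u|^{q+2}\,dx.
\end{equation}

Whether a given dissipation prevents the breaking of waves is a classical question \cite{Dafermos}. For \eqref{eq:euler} it cannot be decided by linearization, since the linearized system at rest has no damping. The rate $(1+q)\kappa|u|^q$ at which friction acts on derivatives is produced by the solution itself. It decays in time and vanishes at the zeros of the velocity. We show that the answer is negative for $q\ge1$ and positive for $q<1$.

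\begin{theorem}\label{thm:blowup}
Let $q\ge1$, and let $(v_0,u_0)\not\equiv(\bar v,0)$ be admissible. Then the $C^1$ solution of \eqref{eq:euler} has a finite lifespan $t_{\max}$. On $[0,t_{\max})$ the functions $u$, $v$ and $1/v$ are bounded, while $\norm{\partial_x(v,u)(t)}_\infty$ is unbounded.
\end{theorem}

The result for $q<1$ needs some notation. Extend $v$ evenly and $u$ oddly to $\T=\R/2\mathbb Z$. The solution is then determined by $\bar v$ and the single Riemann invariant
\begin{equation}\label{eq:r}
 r=\frac{u-\Phi(v)}2,\qquad \Phi(v)=\int_{\bar v}^vc(z)\,dz.
\end{equation}
For $f\in C(\T)$, let $\law f$ be the image under $f$ of the normalized Lebesgue measure, and let $d_1$ be the Wasserstein distance of order one. Given an amplitude $\varepsilon>0$, put
\begin{equation}\label{eq:m}
 k_0=\frac{\kappa(\bar v)}2,\qquad T(t)=1+qk_0\varepsilon^qt,\qquad m(t)=\varepsilon T(t)^{-1/q}.
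\end{equation}
For $0<q<1$, let $\mu_*$ be the probability measure on $(-\rho,\rho)$ with density proportional to $(\rho^2-z^2)^{-(1+q)/2}$, where
\begin{equation}\label{eq:mustar}
 \rho^q=\frac{\sqrt\pi}{(1+q)\Gamma(\frac{1+q}2)\Gamma(1-\frac q2)},
 \qquad\text{and set}\qquad
 \ell_*=2\int z^2\,d\mu_*=\frac{2\rho^2}{2-q}.
\end{equation}

\begin{theorem}\label{thm:global}
Let $0<q<1$, $1<\beta<1/q$, $\bar v>0$ and $\eta>0$. Let $\varphi\in C(\T)$ have mean zero, and assume that each of its level sets has measure zero. There exist $\varepsilon_*,\delta_*,C>0$ with the following property. Let the data be admissible, with mean volume $\bar v$, and let $r_0=r(0,\cdot)$ satisfy
\begin{equation}\label{eq:data}
 \norm{r_0/\varepsilon-\varphi}_\infty\le\delta_*,\qquad
 \norm{r_0'}_\infty\le\delta_*\varepsilon^q
\end{equation}
for some $0<\varepsilon\le\varepsilon_*$. Then \eqref{eq:euler} has a unique global $C^1$ solution, and for all $t\ge0$
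\begin{equation}\label{eq:decay}
 C^{-1}m(t)\le\norm{r(t)}_\infty\le Cm(t),\qquad
 \norm{\partial_xr(t)}_\infty\le C\norm{r_0'}_\infty T(t)^{-\beta}.
\end{equation}
The normalized wave has a nearly universal distribution of values:
\begin{equation}\label{eq:distribution}
 \limsup_{t\to\infty}d_1\bigl(\law(r(t)/m(t)),\mu_*\bigr)\le\eta.
\end{equation}
The energy has a positive leading coefficient:
\begin{equation}\label{eq:energylimit}
 \lim_{t\to\infty}(qk_0t)^{2/q}\cE(t)=\ell>0,\qquad \ell_*-\eta\le\ell\le\ell_*.
\end{equation}
\end{theorem}

No largeness of $\kappa$ is needed, and the initial profile need not be close to a self-similar one. The walls supply the mechanism. A wave repeatedly crosses its own reflection, so friction acts on every part of it, including its nodes. On average, the slope along each characteristic is eventually damped at a rate close to $1/(qt)$ or larger. The resulting decay is integrable in time precisely when $q<1$.

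To express this in the original variables, let $\mathcal X$ be the Banach space of pairs $(v_1,u_1)\in C^1([0,1])^2$ with $\int_0^1v_1\,dx=0$ and with $u_1=v_1'=0$ at both ends.

\begin{corollary}\label{cor:generic}
Let $0<q<1$ and $\bar v>0$. There is an open dense set $\mathcal O\subset\mathcal X$ such that, for each $(v_1,u_1)\in\mathcal O$ and all sufficiently small $\varepsilon>0$, the $C^1$ solution with data $(\bar v+\varepsilon v_1,\varepsilon u_1)$ is global. The set $\mathcal O$ contains every pair for which all level sets of $u_1\pm c(\bar v)v_1$ have measure zero. For these pairs, the limit $\ell$ in \eqref{eq:energylimit} tends to $\ell_*$ as $\varepsilon\to0$.
\end{corollary}

For instance, every nonzero finite superposition of the acoustic modes $(\cos j\pi x,0)$ and $(0,\sin j\pi x)$, $j\ge1$, belongs to $\mathcal O$. The hypothesis on level sets cannot simply be removed: localized pulses break for a range of exponents that includes the Blasius and Hazen--Williams laws.

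\begin{proposition}\label{prop:pulse}
Let $(\sqrt5-1)/2<q<1$ and $\bar v>0$. There exists $l\in(0,1/2)$ with the following property. If $u_1\in C^1([0,1])$ vanishes at $0$ and on $[l,1]$, and $u_1'(0)<0$, then the $C^1$ solution with data $(\bar v,\varepsilon u_1)$ has a finite lifespan for all sufficiently small $\varepsilon>0$.
\end{proposition}

\begin{remark}
The power $\varepsilon^q$ in \eqref{eq:data} is optimal. By Lemma~\ref{lem:apriori}, a small global solution must satisfy $-r_0'\le C\norm{r_0}_\infty^q$. In particular, for every $q>0$, each $C^1$ neighborhood of the state of rest contains data that blow up. We do not decide what happens to profiles with plateaus outside the cases above, and we do not claim that \eqref{eq:distribution} holds with $\eta=0$.
\end{remark}

\subsection{The granular friction equation}
Let $g(z)=|z|^qz$. In the time variable $k_0t$, the law of $r$ is an approximate solution of
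\begin{equation}\label{eq:friction}
 \partial_t\nu=\partial_z\bigl(\nu\,(g*\nu)\bigr).
\end{equation}
This is the friction equation for one-dimensional granular gases \cite{BCP,Toscani}. Its solutions are obtained by transporting $\nu_0$ along characteristics. It has many atomic self-similar solutions, and Theorem~\ref{thm:global} depends on knowing which profile is selected.

\begin{theorem}\label{thm:friction}
Let $0<q<1$, and let $\nu_0$ be a compactly supported probability measure with mean zero and no atoms. Then the image of $\nu_t$ under $z\mapsto(1+qt)^{1/q}z$ converges to $\mu_*$ in $d_1$ as $t\to\infty$.
\end{theorem}

An atom keeps its mass under \eqref{eq:friction}, so the absence of atoms is also necessary.

\subsection{Relation to earlier work}
Blow-up without friction goes back to Lax \cite{Lax}, whose weighted derivative and Riccati equation we use. For linear friction we refer to \cite{Nishida,HL}, and to \cite{HP} for a bounded interval. The closest result for nonlinear pipe friction is due to Luskin \cite{Luskin}. He obtained global smooth solutions on the line, for data with small derivatives, with the Moody friction factor. That law is laminar at low speed, so the friction is linear near $u=0$. For quadratic friction, Gugat and Ulbrich \cite{GU} found explicit global solutions in which gas passes through the ends of the pipe.

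When the pressure is linear, \eqref{eq:euler} is a semilinear wave equation and waves do not steepen. In that case the upper bound $\cE(t)\le Ct^{-2/q}$ is classical \cite{HZ}, and decay on the line was studied by Crin-Barat, Shou and Zuazua \cite{CSZ}. Rozanova \cite{Rozanova} has considered power-law friction in the Euler--Poisson equations. For a nonlinear pressure, friction with $q>1$ is a perturbation of Lax's setting if the data are small and of fixed shape. To our knowledge, the cases $0<q\le1$ and the case of arbitrary data were open. In particular, we know of no earlier nonconstant global classical solution of \eqref{eq:euler} for any $q>0$.

There is a parallel theory for linear friction with a prescribed coefficient $a/(1+t)$, where the threshold for small-data global existence is $a=2$; see \cite{Pan,Sug17,Sug26}. The damping rate $1/(qt)$ found here corresponds to $a=2/q$. The main difficulty in our problem is to prove that the solution generates this rate along every characteristic.

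The averaging in Lemma~\ref{lem:average} is of the kind used in \cite{CK}. For \eqref{eq:friction} with $q=1$, Benedetto, Caglioti and Pulvirenti \cite{BCP} proved that rescaled densities converge to two Dirac masses. Li and Toscani \cite{LT} proved Wasserstein decay estimates for general exponents. The measure $\mu_*$ was found by Frank \cite{Frank} as the minimizer of an interaction energy, and we use his theorem. Theorem~\ref{thm:friction} shows that the dynamics selects this minimizer among the other critical points. The link between cross-ratios and a sign condition on third derivatives is borrowed from the theory of interval maps with negative Schwarzian derivative \cite{dMvS}. Finally, in Section~\ref{sec:global} we measure the solution relative to the decay law $m$ and absorb remainders through the integrability of $m^{2q}$. Shakarov \cite{Shakarov} uses this technique, together with a corrected energy, for a nonlinearly damped Schr\"odinger equation.

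\subsection{Notation and outline of the proof}
We write $\avg f=\frac12\int_\T f\,dx$, $\osc f=\max f-\min f$, $\tilde f(x)=f(-x)$, and
\[
 A(t)=\osc r(t),\qquad w=\partial_xr,\qquad W(t)=\norm{w(t)}_\infty.
\]
The constants in Section~\ref{sec:prelim} depend only on $p,\kappa,q,\bar v$ and a compact interval containing the range of $r_0$. They are therefore uniform for small data.

A corrected slope satisfies a Riccati equation along characteristics, with damping coefficient $k_0g'(u)$. Over one acoustic period, the mean of this coefficient is close to $k_0\,g'*\law r$. For $q<1$ we have $g'*\mu_*\ge1$ on all of $\R$, and this bound is stable under weak convergence. It is thus enough to control the law of $r/m$. For $q=1$ the amplitude is not integrable in time, and the crest of the wave eventually overtakes its trough.

Section~\ref{sec:prelim} contains the estimates along characteristics. In Section~\ref{sec:averaged} we prove Theorem~\ref{thm:friction} and a perturbed version of it. Section~\ref{sec:global} gives Theorem~\ref{thm:global} and Corollary~\ref{cor:generic}, and Section~\ref{sec:blowup} gives the two blow-up results.

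\section{Preliminary estimates}\label{sec:prelim}

For a $C^1$ solution, the boundary condition forces $\partial_xv=0$ at both ends, so the extensions to $\T$ are $C^1$. Put $\sigma=r+\tilde r$. Then $u=r-\tilde r$ and $\Phi(v)=-\sigma$, and \eqref{eq:euler} is equivalent to
\begin{equation}\label{eq:req}
 \partial_tr+\lambda(\sigma)\partial_xr=-F(r,\tilde r),\qquad F(a,a')=k(a+a')g(a-a'),
\end{equation}
where $\lambda(\sigma)=c(\Phi^{-1}(-\sigma))$ and $k(\sigma)=\frac12\kappa(\Phi^{-1}(-\sigma))$. We have $k(0)=k_0$ and $\lambda'=p''/(2c^2)>0$. Condition \eqref{eq:vacuum} says that $[2\min r_0,2\max r_0]$ lies in the open interval on which $\lambda$ and $k$ are defined.

The pair $(r,\tilde r)$ solves a diagonal hyperbolic system with $C^1$ coefficients and source. By the classical local theory \cite{Douglis,LY}, there is a unique maximal $C^1$ solution. It can be continued as long as $W$ is bounded and $\sigma$ stays in a compact subset of the domain of $\lambda$. We always assume that the data are admissible and differ from $(\bar v,0)$. A \emph{characteristic} is a solution of $\dot X=\lambda(\sigma(t,X))$, and a dot denotes differentiation along it.

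\begin{lemma}\label{lem:amplitude}
The function $\max r(t)$ is nonincreasing and $\min r(t)$ is nondecreasing. Moreover, $A>0$ and
\begin{gather}
 A(s)^{-q}\le A(t)^{-q}\le A(s)^{-q}+C(t-s)\qquad(s\le t),\label{eq:Alower}\\
 \norm r_\infty\le A\le W,\qquad |\avg r|\le CA^2.\label{eq:mean}
\end{gather}
\end{lemma}
\begin{proof}
At a maximum point of $r(t)$ we have $w=0$ and $0\le r-\tilde r\le A$, so $\partial_tr\le0$. The opposite sign holds at a minimum point. This proves the monotonicity and confines $\sigma$ to a compact interval. At the same points $|\partial_tr|\le CA^{1+q}$. Hence $-CA^{1+q}\le\dot A\le0$ almost everywhere.

Since $v$ takes the value $\bar v$, the function $\sigma$ vanishes somewhere. Thus $\min r\le0\le\max r$ and $\norm r_\infty\le A$. In particular $A(0)>0$, and \eqref{eq:Alower} follows. The bound $A\le W$ holds because $\T$ has diameter one. Finally, take the mean of $v-\bar v=-\sigma/c(\bar v)+O(\sigma^2)$.
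\end{proof}

Consequently $u$, $v$ and $1/v$ stay bounded, and the lifespan can be finite only if $W$ is unbounded.

\begin{lemma}\label{lem:riccati}
There is a $C^1$ function $H$, with $|H(a,a')|\le C|a-a'|^{1+q}$, such that
$y=\sqrt{\lambda(\sigma)}\,w+H(r,\tilde r)$ is $C^1$ along characteristics and satisfies
\begin{equation}\label{eq:riccati}
 \dot y=-\alpha y^2-(b+\omega_1)y+\omega_2,\qquad b=k_0g'(u)\ge0.
\end{equation}
The coefficients are continuous, and
\[
 0<\alpha_0\le\alpha\le C,\qquad|\omega_1|\le CA^{1+q},\qquad|\omega_2|\le CA^{1+2q}.
\]
\end{lemma}
\begin{proof}
Regard $\tilde r$ as a given $C^1$ function. Then $X$ and $R=r(t,X)$ solve an ordinary differential system with a $C^1$ right-hand side. Their derivatives with respect to the starting point $\xi$ solve the linearized system. Hence $w=\partial_\xi R/\partial_\xi X$ is $C^1$ along characteristics, and
\[
 \dot w=-\lambda'(w-\tilde w)w-F_1w+F_2\tilde w,
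\]
where subscripts on $F$ and $H$ denote partial derivatives. From \eqref{eq:req} and its reflection,
\[
 \dot r=-F,\qquad\dot{\tilde r}=F-2\lambda\tilde w,\qquad\dot\sigma=-2\lambda\tilde w.
\]
It follows that
\[
 \frac d{dt}(\sqrt\lambda\,w)=-\lambda'\sqrt\lambda\,w^2-F_1\sqrt\lambda\,w+\sqrt\lambda\,F_2\tilde w.
\]
To cancel the last term, define
\[
 H(a,a')=\int_a^{a'}\frac{F_2(a,z)}{2\sqrt{\lambda(a+z)}}\,dz
 =\frac{F(a,a')}{2\sqrt{\lambda(a+a')}}+\int_a^{a'}\frac{F(a,z)\lambda'(a+z)}{4\lambda(a+z)^{3/2}}\,dz.
\]
The second formula shows that $H\in C^1$, $|H|\le C|a-a'|^{1+q}$ and $|\nabla H|\le C|a-a'|^q$. Along a characteristic,
$\dot H=(H_2-H_1)F-\sqrt\lambda\,F_2\tilde w$. With $\alpha=\lambda'/\sqrt\lambda$ we obtain
\[
 \dot y=-\alpha(y-H)^2-F_1(y-H)+(H_2-H_1)F.
\]
This is \eqref{eq:riccati}, with $\omega_1=F_1-b-2\alpha H$ and $\omega_2=F_1H-\alpha H^2+(H_2-H_1)F$. The bounds follow from \eqref{eq:mean} and $F_1=k(\sigma)g'(u)+k'(\sigma)g(u)$.
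\end{proof}

\begin{lemma}\label{lem:apriori}
If the solution is global, then for all $t\ge0$
\begin{equation}\label{eq:apriori}
 -w(t,\cdot)\le CA(t)^q,\qquad W(t)\le C\Bigl(1+\frac{W(0)}{A(0)^q}\Bigr)A(t)^q.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:riccati}, $\dot y\le-\alpha_0y^2+CA^q|y|+CA^{2q}$. There is therefore a constant $K_0$ such that
\[
 \dot y\le-\frac{\alpha_0}2y^2\qquad\text{whenever }|y|\ge K_0A^q.
\]
Suppose that $y<-K_0A^q$ at some point. Since $A$ is nonincreasing, this inequality persists along the characteristic, and $y\to-\infty$ in finite time. Hence $y\ge-K_0A^q$, which gives the first estimate.

Next, let $s<t$ and suppose that $y(t)>K_0A(s)^q$ on some characteristic. Then $y$ exceeds this level on all of $[s,t]$, so
\[
 y(t)\le\min\Bigl\{y(s),\frac2{\alpha_0(t-s)}\Bigr\}.
\]
Take $s=\max\{0,t-\vartheta A(t)^{-q}\}$, with $\vartheta>0$ so small that \eqref{eq:Alower} gives $A(s)^q\le2A(t)^q$. Use the first term of the minimum if $s=0$, and the second otherwise. This proves the second estimate.
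\end{proof}

Let $\lambda_0=\lambda(0)$, $P=1/\lambda_0$ and $t_n=nP$. We put
\[
 A_n=A(t_n),\qquad W_n=\max_{[t_n,t_{n+1}]}W,\qquad\delta_n=W_n+A_n^q,
\]
\[
 \nu_n=\law r(t_n),\qquad\Psi_n(z)=z-k_0P\,(g*\nu_n)(z).
\]

\begin{lemma}\label{lem:average}
Let $0<q\le1$, and assume that the solution exists up to time $t_{n+1}$. Along any characteristic, $X_n=X(t_n)$ and $R_n=r(t_n,X_n)$ satisfy
\begin{align}
 X_{n+1}&=X_n+1+\lambda'(0)PR_n+O(A_n\delta_n),\label{eq:avX}\\
 R_{n+1}&=\Psi_n(R_n)+O(A_n^{1+q}\delta_n),\label{eq:avR}\\
 \int_{t_n}^{t_{n+1}}b\,dt&=k_0P\,(g'*\nu_n)(R_n)+O(A_n^q\delta_n^q).\label{eq:avb}
\end{align}
Furthermore, uniformly in $x$,
\begin{equation}\label{eq:avE}
 r(t_{n+1},x+1)=\Psi_n(r(t_n,x))+O(A_nW_n+A_n^{1+2q}).
\end{equation}
\end{lemma}
\begin{proof}
Write $t=t_n+\tau$ with $0\le\tau\le P$. Since $\partial_tr+\lambda_0\partial_xr=(\lambda_0-\lambda)w-F=O(A_n\delta_n)$,
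\[
 r(t,x)=r(t_n,x-\lambda_0\tau)+O(A_n\delta_n).
\]
Also $X(t)=X_n+\lambda_0\tau+O(A_n)$ and $r(t,X(t))=R_n+O(A_n^{1+q})$. Let $\chi(\tau)=r(t_n,-X_n-2\lambda_0\tau)$. Along the characteristic we then have
\[
 u=R_n-\chi(\tau)+O(A_n\delta_n),\qquad\sigma=R_n+\chi(\tau)+O(A_n\delta_n).
\]
As $\tau$ runs through $[0,P]$, the point $-X_n-2\lambda_0\tau$ covers $\T$ once. Thus $\chi$ has law $\nu_n$.

On $[-A_n,A_n]$, the function $g$ has Lipschitz constant $(1+q)A_n^q$, and $g'$ is $q$-H\"older. Moreover $k(\sigma)=k_0+O(A_n)$ and $A_n\le\delta_n$. Integrating $\dot r=-k(\sigma)g(u)$ and $b=k_0g'(u)$ gives \eqref{eq:avR} and \eqref{eq:avb}. Integrating $\dot X=\lambda_0+\lambda'(0)\sigma+O(A_n^2)$ and using \eqref{eq:mean} gives \eqref{eq:avX}. Finally, \eqref{eq:avE} follows from \eqref{eq:avR} and $|X_{n+1}-X_n-1|\le CA_n$.
\end{proof}

We record two elementary facts. If $A_n$ is small, then
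\begin{equation}\label{eq:Psi}
 0\le\Psi_n'\le1\qquad\text{on the range of }r(t_n).
\end{equation}
If $\mu$ is a probability measure on $[z_-,z_+]$, the convexity of $g$ on $[0,\infty)$ gives
\begin{equation}\label{eq:convex}
 (g*\mu)(z_+)-(g*\mu)(z_-)=\int\bigl(g(z_+-z)+g(z-z_-)\bigr)d\mu(z)\ge2^{-q}(z_+-z_-)^{1+q}.
\end{equation}

\section{Lyapunov functionals for the averaged equation}\label{sec:averaged}

In this section $0<q<1$. Let $U(z)=|z|^{q+2}/(q+2)-z^2/2$. For a compactly supported probability measure $\mu$, define
\[
 \cI(\mu)=\iint U(z-z')\,d\mu(z)\,d\mu(z'),\qquad V_\mu=-U'*\mu,\qquad\cD(\mu)=\int V_\mu^2\,d\mu,
\]
and $M_a(\mu)=\iint|z-z'|^a\,d\mu(z)\,d\mu(z')$. Note that $V_\mu'=1-g'*\mu$. By symmetrization, $\int V_\mu\,d\mu=0$ and $2\int zV_\mu\,d\mu=M_2-M_{q+2}$. Hence
\begin{equation}\label{eq:virial}
 \cI(\mu)=-\frac q{2(q+2)}M_2(\mu)-\frac2{q+2}\int zV_\mu\,d\mu.
\end{equation}
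The probability measures on a fixed compact interval form a compact space for $d_1$. On this space $\cI$, $\cD$ and $M_2$ are Lipschitz, and $\mu\mapsto V_\mu$ is continuous with values in $C^1_{\rm loc}(\R)$.

Frank's theorem \cite{Frank}, applied with the exponent $q+2\in(2,3)$, states that \emph{the minimizers of $\cI$ among probability measures on $\R$ are exactly the translates of $\mu_*$}. By the Euler--Lagrange condition, $U*\mu_*$ is constant on $[-\rho,\rho]$. Thus $V_{\mu_*}=0$ and $g'*\mu_*=1$ there. Outside this interval, $g'*\mu_*$ increases with $|z|$. Since $g'$ is $q$-H\"older with constant $1+q\le2$, we deduce
\begin{equation}\label{eq:potential}
 (g'*\mu)(z)\ge1-2d_1(\mu,\mu_*)^q\qquad\text{for all }z\in\R.
\end{equation}

\subsection{The normalized flow and its cross-ratios}
Let $\mu_0$ be compactly supported, centered and without atoms, and let $I$ be the convex hull of its support. Consider
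\begin{equation}\label{eq:flow}
 \partial_s\Theta_s=V_{\mu_s}\circ\Theta_s,\qquad\mu_s=(\Theta_s)_\#\mu_0,\qquad\Theta_0=\mathrm{id}.
\end{equation}
This is an ordinary differential equation in $C(I)$, with a vector field that is Lipschitz on bounded sets. Since $V_{\mu_s}\in C^1$, each $\Theta_s$ is strictly increasing. The mean of $\mu_s$ stays zero. By \eqref{eq:convex}, the diameter $d$ of its support satisfies $d'\le d-2^{-q}d^{1+q}$. Therefore the flow is global and
\[
 d(s)\le L:=\max\{|I|,2\}.
\]
The solution of \eqref{eq:friction} with $\nu_0=\mu_0$ is the image of $\mu_s$ under $z\mapsto e^{-s}z$, where $s=q^{-1}\log(1+qt)$. So Theorem~\ref{thm:friction} asserts that $\mu_s\to\mu_*$.

Differentiation gives $\frac d{ds}\cI(\mu_s)=-2\cD(\mu_s)$. The function $s\mapsto\cD(\mu_s)$ is thus integrable, and it is Lipschitz. Hence
\begin{equation}\label{eq:Dzero}
 \cD(\mu_s)\longrightarrow0.
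\end{equation}
This shows only that the limit points are stationary. The next lemma prevents gaps from forming in their support.

\begin{lemma}\label{lem:cross}
Let $N\ge6$. Choose $z_0(0)<\dots<z_N(0)$ in $I$ so that each interval $[z_j(0),z_{j+1}(0)]$ has $\mu_0$-measure $1/N$, and let $z_j(s)=\Theta_s(z_j(0))$. Then
\[
 \liminf_{s\to\infty}\sum_{j=1}^{N-2}\bigl(z_{j+1}(s)-z_j(s)\bigr)^2\le CN^{-q},
\]
where $C$ depends only on $q$ and $L$.
\end{lemma}
\begin{proof}
For $1\le j\le N-2$, consider the cross-ratio
\[
 Q_j=\frac{(z_j-z_{j-1})(z_{j+2}-z_{j+1})}{(z_{j+1}-z_{j-1})(z_{j+2}-z_j)}\in(0,1).
\]
With square brackets denoting divided differences, put
\begin{equation}\label{eq:divided}
\begin{split}
 \mathcal S_j(f)&=f[z_{j-1},z_j]+f[z_{j+1},z_{j+2}]-f[z_{j-1},z_{j+1}]-f[z_j,z_{j+2}]\\
 &=(z_{j+1}-z_j)(z_{j+2}-z_{j-1})\,f[z_{j-1},z_j,z_{j+1},z_{j+2}].
\end{split}
\end{equation}
This functional vanishes on affine functions, so
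\[
 \frac d{ds}\log Q_j=\mathcal S_j(V_{\mu_s})=-\int\mathcal S_j\bigl(g(\cdot-z')\bigr)\,d\mu_s(z').
\]
The assumption $q<1$ enters through the sign of
\[
 g'''(z)=-q(1-q^2)|z|^{q-2}<0\qquad(z\ne0).
\]
If $z'\in\operatorname{supp}\mu_s$ lies outside $[z_{j-1},z_{j+2}]$, the second line of \eqref{eq:divided} and the mean value theorem for divided differences give
\[
 -\mathcal S_j\bigl(g(\cdot-z')\bigr)\ge c_0(z_{j+1}-z_j)^2,\qquad c_0=\tfrac16q(1-q^2)L^{q-2}.
\]
If $z'$ lies in that interval, each first divided difference belongs to $[0,2(z_{j+2}-z_{j-1})^q]$. The first line of \eqref{eq:divided} then gives $-\mathcal S_j(g(\cdot-z'))\ge-4(z_{j+2}-z_{j-1})^q$. The interval has $\mu_s$-measure $3/N\le1/2$. Therefore
\[
 \frac d{ds}\log Q_j\ge\frac{c_0}2(z_{j+1}-z_j)^2-\frac{12}N(z_{j+2}-z_{j-1})^q.
\]
By concavity, $\sum_j(z_{j+2}-z_{j-1})^q\le N^{1-q}(3L)^q$. Summing over $j$, we find
\[
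 \frac d{ds}\sum_j\log Q_j\ge\frac{c_0}2\sum_j(z_{j+1}-z_j)^2-12(3L)^qN^{-q}.
\]
The sum $\sum_j\log Q_j$ is finite at $s=0$ and is always negative. The lower limit of the right-hand side is therefore at most zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:friction}]
By Lemma~\ref{lem:cross} and \eqref{eq:Dzero}, for each $N\ge6$ there is a time $s_N\ge N$ at which
\begin{equation}\label{eq:goodtimes}
 \max_{1\le j\le N-2}(z_{j+1}-z_j)\le CN^{-q/2},\qquad\cD(\mu_{s_N})\le N^{-2}.
\end{equation}
Along a subsequence, $\mu_{s_N}$ converges to a centered measure $\mu$ with $\cD(\mu)=0$. Thus $V_\mu=0$ on $\operatorname{supp}\mu$.

\emph{The support of $\mu$ is connected.} Suppose that it has a gap. In the gap $V_\mu'''=-g'''*\mu>0$, so $V_\mu$ does not vanish identically there. Choose a nondegenerate closed interval $J$ in the gap on which $V_\mu\ne0$. Since $V_{\mu_{s_N}}\to V_\mu$ uniformly on $J$, \eqref{eq:goodtimes} gives $\mu_{s_N}(J)=O(N^{-2})$. For large $N$, the interval $J$ therefore contains at most one of the points $z_j(s_N)$. The measure $\mu$ has positive mass on both sides of $J$, so $J\subset(z_1(s_N),z_{N-1}(s_N))$ for large $N$. Hence $z_{j+1}-z_j\ge|J|/2$ for some $1\le j\le N-2$, contradicting \eqref{eq:goodtimes}.

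\emph{The support is not a point.} Otherwise $\cI(\mu_s)\to0$, by monotonicity. Then \eqref{eq:virial} and \eqref{eq:Dzero} give $M_2(\mu_s)\to0$, so $\mu_s$ converges to the Dirac mass at $0$. The trajectories $z_-(s)<z_+(s)$ issuing from a first and a third quartile of $\mu_0$ both tend to $0$. On the other hand, for some $\zeta(s)$ between them,
\[
 \frac d{ds}\log(z_+-z_-)=1-(g'*\mu_s)(\zeta(s))\longrightarrow1,
\]
which is a contradiction.

The support is thus a nondegenerate interval, and $g'*\mu=1$ on it. Let $\nu$ be the affine image of $\mu_*$ with the same support. Then $g'*(\mu-\nu)$ is constant on this interval. The formula $|z|^q=c_q\int_\R(1-\cos z\zeta)|\zeta|^{-1-q}d\zeta$, with $c_q>0$, yields
\[
 0=\iint|z-z'|^q\,d(\mu-\nu)(z)\,d(\mu-\nu)(z')
 =-c_q\int_\R\frac{|\hat\mu(\zeta)-\hat\nu(\zeta)|^2}{|\zeta|^{1+q}}\,d\zeta.
\]
Hence $\mu=\nu$. The condition $g'*\mu=1$ fixes the dilation and the mean fixes the translation, so $\mu=\mu_*$. By monotonicity, $\cI(\mu_s)\to\cI(\mu_*)$. Every limit point of $\mu_s$ is then a centered minimizer, and equals $\mu_*$ by Frank's theorem.
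\end{proof}

\subsection{Stability under summable errors}
For $Z\in C(\T)$, write $\cV[Z]=V_{\law Z}\circ Z$, $\cI[Z]=\cI(\law Z)$ and $\cD[Z]=\cD(\law Z)$.

\begin{lemma}\label{lem:robust}
Let $\varphi$ be as in Theorem~\ref{thm:global}, and let $L=\max\{\osc\varphi,2\}$. For every $\eta>0$ there exist $\theta,S>0$ with the following property. Suppose that $Z_0,\dots,Z_N\in C(\T)$ satisfy
\begin{equation}\label{eq:scheme}
 Z_{n+1}=Z_n+h_n\cV[Z_n]+e_n,\qquad h_n>0,\qquad0\le n<N,
\end{equation}
and that
\begin{equation}\label{eq:theta}
 \norm{Z_0-\varphi}_\infty+\sum_{n<N}\bigl(h_n^2+\norm{e_n}_\infty\bigr)\le\theta.
\end{equation}
Then $\osc Z_n\le L+1$ for $n\le N$, and
\begin{equation}\label{eq:Istep}
 \cI[Z_{n+1}]\le\cI[Z_n]-2h_n\cD[Z_n]+C\bigl(h_n^2+\norm{e_n}_\infty\bigr)
\end{equation}
for $n<N$. Moreover, $d_1(\law Z_n,\mu_*)\le\eta$ whenever $s_n:=\sum_{j<n}h_j\ge S$.
\end{lemma}
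\begin{proof}
Since $\avg{\cV[Z]}=0$, we have $|\avg{Z_n}|\le\theta$. Let $o_n=\osc Z_n$. If $o_n\le L+1$ and $\theta$ is small, the map $z\mapsto z+h_nV_{\law Z_n}(z)$ is increasing on the range of $Z_n$. By \eqref{eq:convex},
\[
 o_{n+1}\le o_n+h_n(o_n-2^{-q}o_n^{1+q})+2\norm{e_n}_\infty
 \le\max\{o_n,2+2\sqrt\theta\}+2\norm{e_n}_\infty.
\]
By induction, $o_n\le L+2\sqrt\theta+2\theta\le L+1$. In particular $\norm{Z_n}_\infty\le L+2$. The derivative of $\cI[Z]$ in the direction $Y$ is $-2\avg{\cV[Z]Y}$, and $U\in C^2$. Taylor's formula therefore gives \eqref{eq:Istep}.

By compactness and Frank's theorem, there is $\gamma>0$ with the following property: a probability measure $\mu$ on $[-L-2,L+2]$ with $|\int z\,d\mu|\le\gamma$ and $\cI(\mu)\le\cI(\mu_*)+2\gamma$ satisfies $d_1(\mu,\mu_*)\le\eta$. Let $\Theta_s$ be the flow \eqref{eq:flow} for $\mu_0=\law\varphi$. The function $Z(s)=\Theta_s\circ\varphi$ solves $\partial_sZ=\cV[Z]$. By Theorem~\ref{thm:friction}, we can choose $S$ so that $\cI[Z(s)]\le\cI(\mu_*)+\gamma$ for $s\ge S$.

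Since $\cV$ is Lipschitz on bounded subsets of $C(\T)$,
\[
 \norm{Z_{n+1}-Z(s_{n+1})}_\infty\le(1+Ch_n)\norm{Z_n-Z(s_n)}_\infty+Ch_n^2+\norm{e_n}_\infty.
\]
Let $n_0$ be the first index with $s_{n_0}\ge S$, if there is one. Then $s_{n_0}\le S+1$ and $\norm{Z_{n_0}-Z(s_{n_0})}_\infty\le C_S\theta$. Summing \eqref{eq:Istep}, we get $\cI[Z_n]\le\cI(\mu_*)+\gamma+C_S\theta$ for $n\ge n_0$. It remains to take $\theta\le\gamma$ with $C_S\theta\le\gamma$.
\end{proof}

\section{Global existence and sharp decay}\label{sec:global}

We now prove Theorem~\ref{thm:global}. Decreasing $\eta$ if necessary, we assume that
\begin{equation}\label{eq:eta}
 1-3\eta^q\ge q\beta.
\end{equation}
Let $L,\theta,S$ be given by Lemma~\ref{lem:robust}, and let $K\ge2$ be a constant to be fixed below. Suppose that the solution exists on $[0,t_*]$ and satisfies there
\begin{equation}\label{eq:bootstrap}
 W(t)\le KW(0)T(t)^{-\beta}.
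\end{equation}
Constants in this section do not depend on $K$, $t_*$ or $\varepsilon$. The numbers $\varepsilon_*\le1$ and $\delta_*\le1/K$ are chosen after $K$. For small $\delta_*$, \eqref{eq:data} gives
\begin{equation}\label{eq:W0}
 W(0)\ge A(0)\ge\varepsilon/C.
\end{equation}

\subsection{Control of the normalized profile}
Put
\[
 m_n=m(t_n),\qquad h_n=k_0Pm_n^q,\qquad Z_n(x)=\frac{r(t_n,x+n)}{m_n}.
\]
Since $\beta>1$, \eqref{eq:data} and \eqref{eq:bootstrap} imply
\begin{equation}\label{eq:sums}
 W(t)\le m(t)^q,\qquad
 \int_0^{t_*}W\,dt+\sum_{t_{n+1}\le t_*}W_n\le CK\delta_*,\qquad
 \sum_{n\ge0}h_n^2\le C\varepsilon^q.
\end{equation}
Assume that $t_{n+1}\le t_*$ and $\osc Z_n\le L+1$. Divide \eqref{eq:avE} by $m_{n+1}$, and use
\[
 \frac{m_n}{m_{n+1}}=(1+qh_n)^{1/q}=1+h_n+O(h_n^2).
\]
By the homogeneity of $g$,
\[
 Z_{n+1}=Z_n+h_n\bigl(Z_n-(g*\law Z_n)\circ Z_n\bigr)+O(W_n+h_n^2).
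\]
By \eqref{eq:mean}, $|\avg{Z_n}|\le Cm_n\le Ch_n$. Hence \eqref{eq:scheme} holds with
\[
 \norm{e_n}_\infty\le C(W_n+h_n^2).
\]
We require $\delta_*+C(K\delta_*+\varepsilon_*^q)\le\theta$, so that \eqref{eq:sums} implies \eqref{eq:theta}. Lemma~\ref{lem:robust} and induction on $n$ then show that, whenever $t_n\le t_*$,
\begin{equation}\label{eq:profile}
 \osc Z_n\le L+1,\qquad\text{and}\qquad d_1(\law Z_n,\mu_*)\le\eta\ \text{ if }s_n\ge S.
\end{equation}
In particular, $A(t)\le Cm(t)$ on $[0,t_*]$, and $\delta_n\le Cm_n^q$ if $t_{n+1}\le t_*$.

\subsection{Decay of the gradient}
Let $s_n\ge S$ and $t_{n+1}\le t_*$. Combine \eqref{eq:avb}, \eqref{eq:potential}, \eqref{eq:profile} and \eqref{eq:eta}. For $\varepsilon_*$ small, along every characteristic,
\[
 \int_{t_n}^{t_{n+1}}b\,dt\ge h_n\bigl(1-2\eta^q-C\varepsilon^{q^2}\bigr)\ge q\beta h_n
 \ge\beta\log\frac{T(t_{n+1})}{T(t_n)}.
\]
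Given $0\le t'\le t\le t_*$, we sum this estimate over the periods contained in $[t',t]$. We omit those with $s_n<S$, and at most two incomplete ones. For the omitted periods, $\sum h_n\le S+3$. Since $b\ge0$ and $q\beta<1$,
\begin{equation}\label{eq:propagator}
 \exp\Bigl(-\int_{t'}^tb\Bigr)\le e^{S+3}\Bigl(\frac{T(t')}{T(t)}\Bigr)^\beta.
\end{equation}

We regard \eqref{eq:riccati} as a linear equation with coefficient $b+\alpha y+\omega_1$. By \eqref{eq:mean}, $|y|+|\omega_1|\le CW$. By \eqref{eq:sums} and $K\delta_*\le1$, the integral of $|\alpha y+\omega_1|$ over $[0,t_*]$ is at most $C$. Variation of constants and \eqref{eq:propagator} give
\[
 |y(t)|\le CT(t)^{-\beta}\Bigl(W(0)+\varepsilon^{1+2q}\int_0^\infty T(t')^{\beta-1/q-2}\,dt'\Bigr)
 \le CT(t)^{-\beta}\bigl(W(0)+\varepsilon^{1+q}\bigr).
\]
The corrector satisfies $|H|\le Cm^{1+q}\le C\varepsilon T^{-\beta}$. Together with \eqref{eq:W0}, this yields
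\[
 W(t)\le C_1W(0)T(t)^{-\beta}\qquad\text{on }[0,t_*],
\]
where $C_1\ge1$ is independent of $K$ and $t_*$. We fix $K=2C_1$. By continuity, \eqref{eq:bootstrap} then holds throughout the lifespan, so the solution is global. The upper bounds in \eqref{eq:decay} have been proved. The lower bound follows from \eqref{eq:Alower}, \eqref{eq:W0} and $A\le2\norm r_\infty$.

For $t\in[t_n,t_{n+1}]$, the function $r(t)$ differs from a translate of $r(t_n)$ by $O(A_n\delta_n)$. Since $\delta_n\to0$ and $m_{n+1}/m_n\to1$, \eqref{eq:profile} gives \eqref{eq:distribution}.

\subsection{The leading coefficient of the energy}
The errors in \eqref{eq:Istep} are summable. Hence $\cI[Z_n]$ converges and $\sum h_n\cD[Z_n]<\infty$. We also have $h_n\to0$, $\sum h_n=\infty$ and
\[
 \bigl|\cD[Z_{n+1}]-\cD[Z_n]\bigr|\le C\bigl(h_n+\norm{e_n}_\infty\bigr).
\]
Fix $\gamma>0$. If $\cD[Z_n]\ge2\gamma$ for a large $n$, then $\cD[Z_j]\ge\gamma$ as long as $0\le s_j-s_n\le\gamma/C$. By summability, this can happen only for finitely many $n$. Thus $\cD[Z_n]\to0$, and \eqref{eq:virial} shows that
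\[
 \ell:=\lim_{n\to\infty}M_2(\law Z_n)=-\frac{2(q+2)}q\lim_{n\to\infty}\cI[Z_n]
 \le-\frac{2(q+2)}q\cI(\mu_*)=\ell_*.
\]
By \eqref{eq:profile}, $\ell\ge\ell_*-C_L\eta$, where $C_L$ depends only on $L$. Starting with a smaller $\eta$, we obtain the bounds on $\ell$ in \eqref{eq:energylimit}. Finally, expanding \eqref{eq:energy} gives
\[
 \cE=\tfrac12\avg{u^2+\sigma^2}+O(A^3)=2\avg{r^2}+O(A^3).
\]
Since $\avg{Z_n}\to0$, we get $\cE(t_n)/m_n^2\to\ell$. The monotonicity of $\cE$ then gives \eqref{eq:energylimit}. Theorem~\ref{thm:global} is proved.

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
With the even and odd extensions, the map $(v_1,u_1)\mapsto\psi=\frac12(u_1-c(\bar v)v_1)$ is an isomorphism from $\mathcal X$ onto the mean-zero functions in $C^1(\T)$. For small $\varepsilon$ the data are admissible, $\norm{r_0/\varepsilon-\psi}_\infty=O(\varepsilon)$, and $\norm{r_0'}_\infty=O(\varepsilon)=o(\varepsilon^q)$. Fix $\beta$ and $\eta$. Let $\mathcal O$ be the set of pairs for which $\norm{\psi-\varphi}_\infty<\delta_*(\varphi)$ for some $\varphi$ as in Theorem~\ref{thm:global}. This set is open, and its elements satisfy \eqref{eq:data} for small $\varepsilon$. It is dense because nonconstant trigonometric polynomials have finite level sets.

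The level sets of $\psi$ have measure zero exactly when those of $u_1\pm c(\bar v)v_1$ in $[0,1]$ do. In that case we may take $\varphi=\psi$ and any $\eta>0$, which proves the last assertion.
\end{proof}

\section{Proofs of Theorem \ref{thm:blowup} and Proposition \ref{prop:pulse}}\label{sec:blowup}

\subsection{Reduction to small amplitudes and the case $q>1$}
Let $q\ge1$, and suppose that the solution is global. In this subsection and the next, constants may depend on the solution. By Lemma~\ref{lem:apriori},
\begin{equation}\label{eq:WA}
 0<A(t)\le W(t)\le CA(t)^q\qquad(t\ge0).
\end{equation}
In particular, $u$ and $v$ are uniformly Lipschitz in $(t,x)$. By \eqref{eq:energy}, $|u|^{q+2}$ is integrable on $[0,\infty)\times[0,1]$, so $\norm{u(t)}_\infty\to0$. Integrating the momentum equation over $[t,t+h]\times[x_1,x_2]$, we find that for each fixed $h>0$
\[
 \sup_{x_1,x_2}\Bigl|\frac1h\int_t^{t+h}\bigl(p(v(s,x_2))-p(v(s,x_1))\bigr)ds\Bigr|\longrightarrow0.
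\]
The Lipschitz bound gives $\limsup_{t\to\infty}\osc p(v(t))\le Ch$. Since $h$ is arbitrary, $v\to\bar v$ uniformly, and therefore $A(t)\to0$. For $q>1$ this contradicts \eqref{eq:WA}.

\subsection{The critical case}
Let $q=1$. By \eqref{eq:WA}, $\delta_n\le CA_n$. Take $N$ so large that \eqref{eq:Psi} holds for $n\ge N$. Let $X^+$ and $X^-$ be the characteristics through a maximum point and a minimum point of $r(t_N)$, and let $R_n^\pm$ be the corresponding values of $r$. Lift them to $\R$ so that $\Delta_n=X_n^+-X_n^-$ belongs to $(0,2)$ for $n=N$. Characteristics do not cross, so by periodicity
\begin{equation}\label{eq:nocross}
 0<\Delta_n<2\qquad(n\ge N).
\end{equation}

These two characteristics remain nearly extremal. Indeed, \eqref{eq:avR} and \eqref{eq:Psi} give $\max r(t_{n+1})\le\Psi_n(\max r(t_n))+CA_n^3$, and then
\[
 \max r(t_{n+1})-R_{n+1}^+\le\max r(t_n)-R_n^++CA_n^3.
\]
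The same argument applies to the minimum. Using \eqref{eq:Alower}, we obtain
\[
 R_{N+j}^+-R_{N+j}^-\ge A_{N+j}-CjA_N^3\ge\frac1{A_N^{-1}+Cj}-CjA_N^3.
\]
Fix $\Lambda>0$ and put $M=\lfloor\Lambda/A_N\rfloor$. Summing \eqref{eq:avX} over $M$ periods and using \eqref{eq:nocross}, we get
\[
\begin{split}
 2\ge\Delta_{N+M}-\Delta_N
 &\ge\lambda'(0)P\sum_{j=0}^{M-1}\frac1{A_N^{-1}+Cj}-CM^2A_N^3-CMA_N^2\\
 &\ge C^{-1}\log(1+MA_N)-C(\Lambda^2+\Lambda)A_N.
\end{split}
\]
Letting $N\to\infty$ gives $\log(1+\Lambda)\le2C$, with $C$ independent of $\Lambda$. This is false for large $\Lambda$. The lifespan is thus finite for all $q\ge1$. The remaining assertions of Theorem~\ref{thm:blowup} follow from Lemma~\ref{lem:amplitude} and the continuation criterion.

\subsection{Localized pulses}
We prove Proposition~\ref{prop:pulse}. Normalize $\max|u_1|=1$. Then $r_0$ is the odd extension of $\varepsilon u_1/2$, so $A(0)=\varepsilon$, and $W(0)\le\varepsilon^q$ for small $\varepsilon$. Suppose that the solution is global. By Lemma~\ref{lem:apriori}, $\delta_n\le CA_n^q$. Here and below, $C$ and $C_2$ are independent of $l$, $u_1$ and $\varepsilon$, and $\varepsilon$ is small in terms of $l$ and $u_1$.

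From \eqref{eq:avR}, \eqref{eq:Psi} and \eqref{eq:convex} we get $A_{n+1}\le A_n-C^{-1}A_n^{1+q}$. Hence $A(t)\le Cm(t)$. Consider two characteristics issuing from zeros of $r_0$. By \eqref{eq:avR} and \eqref{eq:Psi}, the values of $r$ along them satisfy
\begin{equation}\label{eq:cluster}
 |R_n-R_n'|\le C\sum_{j\ge0}A_j^{1+2q}\le C\varepsilon^{1+q}.
\end{equation}
Let $t_*=\varepsilon^{-q-q^2}$. By \eqref{eq:avX} and \eqref{eq:cluster}, for $t_n\le t_*$ the distance between the characteristics issuing from $\pm l$ is at most
\[
 2l+Cn\varepsilon^{1+q}+C\sum_{j\ge0}A_j^{1+q}\le2l+C\varepsilon^{1-q^2}\le4l.
\]
Every point of $\T$ outside the arc between them lies on a characteristic issuing from a zero of $r_0$.

We now follow the characteristic issuing from $0$. The last two estimates give
\[
 (g'*\nu_n)(R_n)\le C\varepsilon^{q+q^2}+ClA_n^q\qquad(t_n\le t_*).
\]
Let $B(t)=\int_0^t(b+\omega_1)\,dt'$. Summing \eqref{eq:avb}, and using $\sum A_n^{q+q^2}\le C$ and $\int_0^\infty|\omega_1|\,dt\le C$, we obtain
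\[
 B(t)\le C+C_2l\log T(t)\qquad(t\le t_*).
\]
Our assumption on $q$ means that $q+q^2>1$. We fix $l\in(0,1/2)$ with $C_2l\le1$ and $C_2lq^2<q+q^2-1$. Then $\int_0^{t_*}e^B|\omega_2|\,dt\le C\varepsilon^{1+q}$. Define
\[
 Y(t)=e^{B(t)}y(t)+\int_t^{t_*}e^B|\omega_2|\,dt'.
\]
Since $y(0)=\frac12\sqrt{\lambda_0}\,u_1'(0)\varepsilon$, we have $Y(0)\le-c_1\varepsilon$, where $c_1>0$ depends on $u_1$ but not on $\varepsilon$. By \eqref{eq:riccati}, $\dot Y\le-\alpha_0e^{-B}(e^By)^2$. Thus $e^By\le Y<0$ on $[0,t_*]$, and consequently $\dot Y\le-\alpha_0e^{-B}Y^2$. Integration gives
\[
 \frac1{\alpha_0c_1}\ge\varepsilon\int_0^{t_*}e^{-B}\,dt
 \ge C^{-1}\varepsilon\,t_*\,T(t_*)^{-C_2l}\ge C^{-1}\varepsilon^{1-q-q^2+C_2lq^2}.
\]
The last exponent is negative, so this is impossible for small $\varepsilon$. Proposition~\ref{prop:pulse} follows.

\end{document}
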